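\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A criterion for carpet Julia sets with recurrent critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Yang gave a degree condition under which a connected Julia set is a Sierpi\'nski carpet, assuming that all critical orbits enter one fixed Fatou component $U$. For attracting $U$ and a slightly stronger degree condition, we prove that $U$ is a Jordan domain whatever the critical orbits do. If moreover all cycles outside $U$ are repelling, then the Julia set is a carpet exactly when no critical orbit meets $\partial U$. The proof builds a puzzle by lifting paths at random. As an application, the immediate basin of infinity of $z^m+\mu/z^n$, where $1/m+1/n<1$, is a Jordan domain unless it contains the origin.
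\end{abstract}

\maketitle

\section{Introduction}

A \emph{Sierpi\'nski carpet}, or \emph{carpet}, is a nowhere dense, locally connected continuum in $\EC$ whose complementary components are Jordan domains with pairwise disjoint closures \cite{Why58}. The first Julia set $J(f)$ of a rational map known to be a carpet is due to Milnor and Tan Lei \cite{Mil93}. Many others occur among the McMullen maps \cite{DLU05}.

How can one decide whether a given Julia set is a carpet? For postcritically finite maps there are answers in terms of periodic arcs \cite{Pil94} and of expanding Thurston maps \cite{GZZ}. Cubic maps whose critical points all tend to one attracting fixed point were treated in \cite{HE20}. Yang \cite[Theorem A]{Yan18} found a criterion which uses only mapping degrees: $J(f)$ is a carpet if
\begin{enumerate}
\item[(a)] $J(f)$ is connected;
\item[(b)] $f(U)=U$ and $f^{-1}(U)=U\cup V$ for two Fatou components $U\neq V$;
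\item[(c)] $\deg(f|_W)>\deg(f|_U)$ for each component $W$ of $f^{-1}(V)$; and
\item[(d)] every critical orbit enters $U$.
\end{enumerate}
All these general results concern geometrically finite maps, that is, maps whose critical points in $J(f)$ have finite orbits. For such maps local connectivity is known in advance \cite{TY96}. Carpets with recurrent critical points have been found in special families, see \cite{QWY12,FY}.

In this article we remove (b), and we replace (d) by a condition which is also necessary. Let $U\ne V$ be Fatou components with $f(U)=f(V)=U$. The set $f^{-1}(U)$ may have further components. Put
\begin{equation}\label{eq:mn}
m=\deg(f|_U),\qquad n=\min_W\big(\deg(f|_V)+\deg(f|_W)-\deg f\big),
\end{equation}
where $W$ runs over the components of $f^{-1}(V)$. Under (b), condition (c) says that $n\geq1$. The word ``attracting'' will include ``super-attracting''.

\begin{thmx}\label{thm:A}
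Suppose that $J(f)$ is connected, that $U$ is the only periodic Fatou component, and that $n\geq 1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $U$ is attracting, $1/m+1/n<1$, and $f$ has no Cremer point;
\item[(ii)] $f$ is geometrically finite.
\end{enumerate}
Then $J(f)$ is locally connected. It is a Sierpi\'nski carpet if and only if no critical orbit meets $\partial U$.
\end{thmx}

Case (ii) contains Yang's criterion and has a short proof. The main case is (i). There $f$ may have any number of recurrent critical points, their orbits may accumulate on $\partial U$, and $f$ may be infinitely renormalizable. The key step needs no assumption at all on the critical orbits or on the other cycles.

\begin{thmx}\label{thm:B}
Suppose that $U$ is attracting, $V$ is simply connected, $n\geq1$ and $1/m+1/n<1$. Then $U$ is a Jordan domain.
\end{thmx}

Let us give two applications. The first concerns the family studied in \cite{Yan18},
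\begin{equation}\label{eq:family}
f(z)=\frac{\lambda}{z^{d_0}}\prod_{i=1}^r(z-b_i)^{d_i},\qquad \sum_{i=1}^r d_i=d_0+d_\infty,
\end{equation}
where $d_0\geq1$, $d_\infty\geq2$ and $\lambda,b_i\in\C\setminus\{0\}$. It has $r$ free critical points.

\begin{cor}\label{cor:family}
Suppose that $d_i\geq\max\{d_\infty+2,5\}$ for $1\le i\le r$ and that $J(f)$ is connected. Then the immediate basin $U$ of $\infty$ is a Jordan domain. If all cycles in $\C$ are repelling, then $J(f)$ is a carpet if and only if no critical orbit meets $\partial U$.
\end{cor}

\begin{cor}\label{cor:McM}
Let $m,n\geq2$ with $1/m+1/n<1$, and let $\mu\neq0$. If the immediate basin of $\infty$ of $z^m+\mu/z^n$ does not contain $0$, then it is a Jordan domain.
\end{cor}

The excluded parameters are those with a Cantor Julia set \cite{DLU05}. For $m=n\geq3$, Corollary \ref{cor:McM} is the theorem of Qiu, Wang and Yin \cite{QWY12}, which is the closest earlier result to Theorem \ref{thm:B}. Their puzzle is made of explicit \emph{cut rays}, which come from the symmetries of the family. For bounded attracting and parabolic Fatou components of polynomials the Jordan property is due to Roesch and Yin \cite{RY}, who use external rays.

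Neither tool is available here, and the idea that replaces them is as follows. From a path joining $V$ to $U$ we make a new one by concatenating two of its lifts, chosen at random. This multiplies the energy of the average path by at most $1/m+1/n<1$. The resulting uniform bound gives compactness, and compactness gives an invariant arc which plays the part of a cut ray. The rule for doubling paths is modelled on \cite{QWY12}, and the count of univalent branches follows Lyubich \cite{Lyu83}. Energy under lifting appears in a different form in the work of D.~Thurston \cite{Thu20} on postcritically finite maps.

One would like to prove Theorem \ref{thm:A} assuming neither (i) nor (ii). We do not achieve this. For maps which are not geometrically finite, we leave open the cases $n=1$ and $m=n=2$, the case of parabolic $U$, and (in Theorem \ref{thm:A} only) maps with Cremer points. For $m=n=2$ even the Jordan property for $z^2+\mu/z^2$ is open, see \cite[\S2]{GYZ26}. Some degree condition is certainly needed, by \cite[Example 3]{Yan18}.

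Section \ref{sec:two} contains two topological lemmas and the proof of case (ii). In \S\ref{sec:arc} we construct the invariant arc, and in \S\ref{sec:puzzle} we study its puzzle. The proofs of the theorems and corollaries are completed in \S\ref{sec:proofs}.

\section{Two topological lemmas}\label{sec:two}

Put $d=\deg f$. The letter $W$ always denotes a component of $f^{-1}(V)$. Every path has $d$ lifts under $f$ which, at each time, list the preimages with multiplicity. If the path goes from $V$ to $U$, then $\deg(f|_W)$ of the lifts start in $W$ and $\deg(f|_V)$ of them end in $V$. Hence
\begin{equation}\label{eq:lifts}
\text{for every $W$, at least $n$ of the lifts go from $W$ to $V$.}
\end{equation}
The first lemma adapts arguments of \cite{Pil96} and \cite{Yan18}.

\begin{lem}\label{lem:jordan}
If $n\geq1$, $U$ is simply connected and $\partial U$ is locally connected, then $U$ is a Jordan domain.
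\end{lem}

\begin{proof}
Fix $v\in V$. We claim that for every $z\in\partial U$, every $x\in f^{-j}(v)$ can be joined to $v$ by a path avoiding $U\cup\{z\}$. We use induction on $j$, the case $j=0$ being trivial. Join $f(x)$ to $v$ avoiding $U\cup\{f(z)\}$, and lift this path from $x$. The lift avoids $U\cup\{z\}$ and ends in some $W$. All points of $\partial U$ are accessible from $U$, so there is a path from $v$ into $U$ which avoids $f(z)$ and never leaves $U$ after entering it. By \eqref{eq:lifts} it has a lift from $W$ to $V$, and this lift avoids $U\cup\{z\}$. Adding paths inside $W$ and $V$ proves the claim.

If $U$ is not a Jordan domain, then two radii of a Riemann map land at the same point $z$. They form a Jordan curve in $U\cup\{z\}$. By the theorem of F.~and M.~Riesz both sides of this curve meet $\partial U\subset J(f)$. So both sides contain iterated preimages of $v$, contrary to the claim.
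\end{proof}

\begin{lem}\label{lem:carpet}
Suppose that $J(f)$ is connected and locally connected, and that the only periodic Fatou component is a Jordan domain $U$. Then $J(f)$ is a carpet if and only if no critical orbit meets $\partial U$.
\end{lem}

\begin{proof}
All Fatou components are simply connected. By Sullivan's theorem, any two of them lie in a common $f^{-k}(U)$. If no critical orbit meets $\partial U$, then $f^{-k}(\overline U)$ is a compact surface with interior $f^{-k}(U)$. So the Fatou components are Jordan domains with disjoint closures. Conversely, let $c$ be a critical point with $f^k(c)\in\partial U$, $k\geq1$. Then $f^{-k}(\partial U)$ branches at $c$. This set is the union of the boundaries of finitely many Fatou components, so these boundaries are not disjoint Jordan curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} in case \textup{(ii)}]
A connected Julia set of a geometrically finite map is locally connected \cite{TY96}. By Torhorst's theorem \cite[Ch.~VI]{Why42}, so is $\partial U$. Now apply Lemmas \ref{lem:jordan} and \ref{lem:carpet}.
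\end{proof}

We shall use the \emph{Shrinking Lemma} \cite{TY96,LM97} in the following form. Let $\Omega$ be a simply connected domain which meets $J(f)$ and is not dense in $\EC$, let $E\subset\Omega$ be compact, and let $L\geq1$. Then there is a sequence $\varepsilon_k\to0$ such that, if $f^k$ has degree at most $L$ on a component $\Omega'$ of $f^{-k}(\Omega)$, every component of $\Omega'\cap f^{-k}(E)$ has diameter at most $\varepsilon_k$.

\section{An invariant arc}\label{sec:arc}

From now on the hypotheses of Theorem \ref{thm:B} are in force. Thus $m,n\geq2$ and $\kappa:=1/m+1/n<1$. Being a proper image of $V$, the domain $U$ is simply connected.

\subsection{The setting}

Let $\mathcal P$ be the closure of the union of the forward orbits of the critical values. In the full basin of $U$, it can accumulate only at the attracting fixed point. Choose non-periodic points $u\in U\setminus\mathcal P$ and $v\in V\setminus\mathcal P$ with different grand orbits. Whenever two points of $\{u,v\}\cup f^{-1}\{u,v\}$ lie in the same Fatou component, join them by an arc $\sigma$ in a Jordan domain $\hat\sigma$, which is relatively compact in that component and disjoint from $\mathcal P$. We call these finitely many arcs \emph{connectors}.

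Choose large closed hyperbolic disks $D_V\subset V$ and $D_U\subset U$, the latter centered at the fixed point. Put $\Delta=D_U\cup D_V$. We may assume that $\Int\Delta$ contains $u$, $v$, $\mathcal P\cap(U\cup V)$, $f(\Delta)$ and all the sets $f(\hat\sigma)$. Put
\[
X=\EC\setminus\Int\Delta,\qquad \Delta_k=f^{-k}(\Delta),\qquad U_k=U\cap\Delta_k .
\]
Then $\Delta_k\subset\Int\Delta_{k+1}$, the sets $\Delta_k$ have smooth boundaries and exhaust the basin, and $U_k$ is a closed disk.

A \emph{crossing} is an arc in the annulus $X$ from $\partial D_V$ to $\partial D_U$ which meets $\partial X$ only at its endpoints. A \emph{strip} is a closed region of $X$ between two disjoint crossings.

\begin{prop}\label{prop:arc}
There are an iterate $F$ of $f$, a strip $T$, a crossing $\Gamma\subset T$ and distinct univalent branches $\phi_1,\dots,\phi_s$ of $F^{-1}$, defined near $T$ and with $\phi_i(T)\subset\Int T$, such that:
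\begin{enumerate}
\item $\Gamma\subset F^{-1}(\Delta)\cup\bigcup_i\phi_i(\Gamma)$;
\item $\Gamma\cap U$ is a half-open subarc containing the endpoint on $\partial D_U$;
\item $F^{-1}(\Gamma\cup\Delta)$ contains two crossings $\Gamma^\pm\subset T$, disjoint from $\Gamma$ and from each other, such that $\Gamma$ lies between them in $T$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. Fix $l\geq1$ with $(2d-2)2^{1-l}\le 1/2$, and let $Q$ be the finite set of critical values of $f^l$. We start with any strip $T$ disjoint from $Q$ and construct a new strip $T^*$. The point is that $T^*$ will belong to a finite family which does not depend on $T$.

Fix small closed disks $B_u,B_v\subset\Int\Delta\setminus\mathcal P$ around $u,v$, and smooth $2$-forms $\mu_u,\mu_v$ of integral one supported in their interiors. For an iterated preimage $x$ of $u$ or $v$, the inverse branch through $x$ transports these to a disk $B_x$ and a form $\mu_x$. We take the disks so small that $B_x,B_y\subset\hat\sigma$ whenever $\sigma$ is a connector from $x$ to $y$. Then we can fix a smooth $1$-form $\omega_\sigma$, compactly supported in $\hat\sigma$, with $d\omega_\sigma=\mu_y-\mu_x$. None of this depends on $T$.

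\subsection{Random paths}

Choose a smooth arc $\gamma$ from $v$ to $u$ avoiding $Q$. We require that it crosses $\partial D_V$ and $\partial D_U$ once each, transversally, that $\gamma\cap X$ lies in the interior of $T$ relative to $X$, and that it meets $B_u,B_v$ in radii. Choose a Jordan domain $\hat T\supset T\cup\gamma\cup B_u\cup B_v$ disjoint from $Q$.

An \emph{edge of level $j$} is an arc $\phi(\gamma)$, where $\phi$ is a univalent branch of $f^{-j}$ on $\hat T$. It is \emph{bad} if $\phi(\hat T)$ contains a critical value of $f$. For fixed $j$ the domains $\phi(\hat T)$ are disjoint. So there are at most $2d-2$ bad edges of each level, and there are none of level less than $l$.

We define random paths $\pi_j$ from $v$ to $u$, starting with $\pi_0=\gamma$. The path $\pi_j$ will consist of edges of level $j$ and of lifts of connectors under $f^i$, $0\le i<j$. If $\pi_j$ contains a bad edge, the process stops. Otherwise $\pi_j$ avoids the critical values, and we proceed as follows.
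\begin{itemize}
\item Choose uniformly one of the $m$ lifts of $\pi_j$ ending in $U$. Call it $\pi'$, and let $W$ contain its starting point.
\item Choose uniformly one of the lifts going from $W$ to $V$. Call it $\pi''$.
\item Let $\pi_{j+1}$ consist of a connector in $V$, then $\pi''$ reversed, then a connector in $W$, then $\pi'$, and finally a connector in $U$.
\end{itemize}
By induction, only one edge $\phi(\gamma)$ of $\pi_j$ has $\phi(u)\in U$. It is the last edge, it is traversed in the direction of $\gamma$, and the rest of the path lies in $U$.

Given $\pi_j$, let $p_1,\dots,p_d$ be the probabilities that its lifts are used. Those of the lifts ending in $U$ equal $1/m$. By \eqref{eq:lifts}, those of the lifts ending in $V$ are at most $1/n$, and their sum is $1$. The others vanish. Hence
\begin{equation}\label{eq:p}
\max p_i\le\tfrac12,\qquad \sum p_i^2\le \tfrac1m+\tfrac1n=\kappa .
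\end{equation}

For an edge or a lifted connector $\alpha$, let $w_j(\alpha)$ be the expected number of times that $\pi_j$ traverses $\alpha$, counting zero if $\pi_j$ is undefined. Each traversal of $\alpha$ gives a bijection between the lifts $\alpha'$ of $\alpha$ and the lifts of $\pi_j$. So the vector $(w_{j+1}(\alpha'))_{\alpha'}$ is a nonnegative combination, of total weight at most $w_j(\alpha)$, of vectors satisfying \eqref{eq:p}. By the triangle inequality,
\[
\max_{\alpha'}w_{j+1}(\alpha')\le\tfrac12 w_j(\alpha),\qquad \sum_{\alpha'}w_{j+1}(\alpha')^2\le\kappa\, w_j(\alpha)^2 .
\]
We have $w_0(\gamma)=1$, and $w_j(\sigma)\le1$ for every connector $\sigma$. It follows that each edge of level $j$ is used with probability at most $2^{-j}$, and that
\begin{equation}\label{eq:w}
\sum_{\text{edges }\alpha\text{ of level }k}w_k(\alpha)^2\le\kappa^k,\qquad
\sum_{\text{lifts $\alpha$ of $\sigma$ under }f^i}w_k(\alpha)^2\le\kappa^i .
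\end{equation}
In particular, the process ever stops with probability at most $(2d-2)\sum_{j\geq l}2^{-j}\le1/2$.

\subsection{The average path}

Choose a smooth $1$-form $\omega_\gamma$ with $d\omega_\gamma=\mu_u-\mu_v$, compactly supported in $\hat T\cap(T\cup\Int\Delta)$, and nonnegative along the oriented boundary of $D_U$. To do so, take the differential of a function which increases from $0$ to $1$ across a thin band around $\gamma$, and modify it near $B_u$ and $B_v$.

To $\pi_k$ we associate the sum of the forms $\pm\phi_*\omega_\gamma$ and $\pm\phi_*\omega_\sigma$ over its edges and lifted connectors, with signs given by the direction of travel. The differential of this sum telescopes to $\mu_u-\mu_v$. Let $\omega$ be the expectation of the sum, conditioned on $\pi_k$ being defined.

The $L^2$ norm of a $1$-form is conformally invariant, and the different lifts of one form under $f^i$ have disjoint supports. So \eqref{eq:w} gives
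\[
\|\omega\|\le 2\kappa^{k/2}\|\omega_\gamma\|+\frac{2}{1-\sqrt\kappa}\sum_\sigma\|\omega_\sigma\| .
\]
Hence there is a constant $C$, \emph{independent of $T$}, such that for all large $k$:
\begin{itemize}
\item $d\omega=\mu_u-\mu_v$ and $\|\omega\|\le C$;
\item the support of $\omega$ lies in $\Int\Delta_k\cup\bigcup_\phi\phi(T)$, where $\phi$ runs over the univalent branches of $f^{-k}$ on $\hat T$;
\item $\omega$ is nonnegative along $\partial U_k$.
\end{itemize}
The last property holds because only the edges with $\phi(u)\in U$ contribute along $\partial U_k$, and these occur with the positive sign.

On $X$ we have $\omega=dh$ for a smooth map $h:X\to\R/\Z$. By Stokes' theorem $h$ has degree one on $\partial U_k$, and it is monotone there. Call $t$ \emph{regular} if it is a regular value of $h$, of $h|_{\partial X}$ and of $h|_{\partial\Delta_k}$. Almost every $t$ is regular. For regular $t$, the compact $1$-manifold $h^{-1}(t)$ meets every closed curve homotopic to $\partial U_k$ in $X$, so it contains a crossing $\eta_t$. This crossing lies in the support of $\omega$, meets $\partial\Delta_k$ in a finite set, and meets $\partial U_k$ exactly once. The crossings $\eta_t$ are disjoint and have the same cyclic order as the values $t$.

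Identify $X$ conformally with a flat cylinder $(\R/\Z)\times[0,H]$, and put $r_0=\min\{1,H\}/3$ and $M=6(\#Q+1)$. Choose $M$ regular values with mutual distances at least $1/(2M)$.

Suppose that two of the corresponding crossings contain points $x,y$ at distance $r<r_0$. The segment $[x,y]$ traverses one of the two regions between these crossings. So it meets $\eta_t$ for a set of $t$ of measure at least $1/(2M)$, and each such $\eta_t$ traverses the ring $A=\{z\in X:r<|z-x|<r_0\}$. The coarea formula and the Cauchy--Schwarz inequality give
\[
\frac1{2M}\log\frac{r_0}{r}\le\int_A\frac{|\nabla h(z)|}{|z-x|}\le C\Big(2\pi\log\frac{r_0}{r}\Big)^{1/2}.
\]
Therefore the $M$ crossings have mutual distances at least
\[
10\delta:=r_0\exp(-8\pi M^2C^2),
\]
and $\delta$ does not depend on $T$.

Fix once and for all a rectangular grid on $X$ with cells of diameter less than $\delta$. By the choice of $M$, seven consecutive crossings among ours, relabelled $\eta_0,\dots,\eta_6$, have no point of $Q$ strictly between $\eta_0$ and $\eta_6$. Choose crossings made of grid edges within distance $\delta$ of $\eta_1$ and of $\eta_5$. Let $T^*$ be the strip between them which contains $\eta_3$. Then $T^*$ is disjoint from $Q$ and contains the $\delta$-neighborhoods in $X$ of $\eta_2,\eta_3,\eta_4$. These neighborhoods are pairwise disjoint. There are only finitely many possibilities for $T^*$.

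By the Shrinking Lemma we may take $k$ so large that, in addition, $\diam\phi(T)<\delta$ for all our branches $\phi$.

\subsection{Closing up}

Fix a point on each of the two arcs of $T\cap\partial X$, and let $K\subset T$ be any crossing with these endpoints. Let $\eta$ be one of $\eta_2,\eta_3,\eta_4$. Each of the finitely many components of $\eta\setminus\Delta_k$ lies in one set $\phi(T)$. Its endpoints lie in $\phi(T\cap\partial X)$, which consists of two arcs of $\partial\Delta_k$. If both endpoints lie on the same arc, replace the component by a subarc of that arc. Otherwise replace it by $\phi(K)$ together with subarcs of the two arcs. After erasing loops we obtain a crossing
\begin{equation}\label{eq:subst}
\MS_\eta(K)=\tau_0\cdot\phi_1(K)\cdot\tau_1\cdots\phi_s(K)\cdot\tau_s ,
\end{equation}
where each $\phi_i(K)$ is traversed in one of its two directions. The \emph{links} $\tau_i$ are arcs in $\Delta_k$, the branches $\phi_i$ are distinct, and neither depends on $K$. This crossing has the same endpoints as $\eta$ and lies in its $\delta$-neighborhood, and $\phi_i(T)\subset\Int T^*$. Since $\eta$ meets $\partial U_k$ only once, only the last link lies in $U$.

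A composition of such substitutions again has the form \eqref{eq:subst}, and again only its last link lies in $U$. Indeed, each of its links either contains a link of the outer substitution, or is a lift of an interior link of the inner one.

Now repeat the passage from $T$ to $T^*$. By finiteness we reach a cycle of strips $T=T_0,T_1,\dots,T_p=T$. In each $T_i$, use as endpoints those of the crossing $\eta_3$ of the preceding step. Let $\MS$ be the composition of the substitutions $\MS_{\eta_3}$ around the cycle. It has the form \eqref{eq:subst} for an iterate $F$ of $f$, with links in $F^{-1}(\Delta)$ and branches $\phi_i$ of $F^{-1}$ satisfying $\phi_i(T)\subset\Int T$.

For fixed $j$ the sets $\phi_{i_1}\circ\dots\circ\phi_{i_j}(T)$ are pairwise disjoint. By the Schwarz lemma their diameters tend to zero as $j\to\infty$. Hence the arcs $\MS^j(K)$, suitably parametrized, converge uniformly to a path $\Gamma=\MS(\Gamma)$. It consists of the links of all the $\MS^j$, which lie in the basin, and of the intersections of nested sequences of these sets, which do not. So $\Gamma$ is injective, and it is a crossing satisfying (1). The set $\Gamma\cap U$ is the increasing union of the last links of the $\MS^j$, which gives (2). Finally, use $\MS_{\eta_2}$ and $\MS_{\eta_4}$ instead of $\MS_{\eta_3}$ in the last step of $\MS(\Gamma)$. This gives the crossings $\Gamma^\pm$ of (3), and Proposition \ref{prop:arc} is proved. \qed

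\section{The puzzle}\label{sec:puzzle}

Put $G=\Gamma\cup\Delta$, so that $F(G)\subset G$. A \emph{piece of depth $j$} is a component of $\EC\setminus F^{-j}(G)$. There is one piece $P_0$ of depth zero, and there are finitely many of each depth. Two pieces are nested or disjoint, and $F$ maps each piece of depth $j+1$ properly onto a piece of depth $j$.

The domain $S_0=P_0\cap U$ is simply connected and disjoint from $\mathcal P$. The components of $F^{-j}(S_0)$ are called \emph{sectors of depth $j$}. Each lies in a piece of depth $j$ and is mapped conformally onto $S_0$ by $F^j$.

\begin{lem}\label{lem:pieces}
Every piece $P$ is simply connected and has locally connected boundary. The set $P\cap U$ is empty or is a single sector.
\end{lem}

\begin{proof}
We show that each point $x\in f^{-i}(G)$ is joined to $v$ in $f^{-i}(G)$ by a path which, once outside $U$, stays outside. For $i=0$ this follows from Proposition \ref{prop:arc}(2). For $x\in f^{-i-1}(G)$, first lift the path of $f(x)$; the lift ends in some $W$. Then take the reversed path of $u$. By \eqref{eq:lifts} it has a lift from $W$ to $V$, and this lift avoids $U$. Connectors in $W$ and $V$ complete the path.

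Thus $F^{-j}(G)$ and $F^{-j}(G)\setminus U$ are both connected. The first set is a locally connected continuum, which gives the first assertion. The second set is the intersection of the closed sets $F^{-j}(G)$ and $\EC\setminus U$. Two points of $P\cap U$ are separated by neither of these sets. By Janiszewski's theorem they are not separated by their union.
\end{proof}

The closure of a piece of positive depth is disjoint from $\Delta$. Such a piece is therefore either compactly contained in $P_0$, or \emph{touching}, which means that its closure meets $\Gamma$.

\begin{lem}\label{lem:touch}
A touching piece of depth $j\geq1$ lies in some $\phi_{i_1}\circ\dots\circ\phi_{i_{j-1}}(T)$. In particular $F^{j-1}$ is injective on it.
\end{lem}

\begin{proof}
A touching piece of depth one lies between $\Gamma^-$ and $\Gamma^+$, hence in $T$. If $P$ is touching of depth $j\geq2$, then $\overline P$ misses $F^{-1}(\Delta)$, so it meets some $\phi_i(\Gamma)$. Thus $F(P)$ is touching, and it lies in $T$ by induction. Since $\phi_i(T)$ is a component of $F^{-1}(T)$, we get $P=\phi_i(F(P))$.
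\end{proof}

A \emph{nest} $\xi$ is a decreasing sequence of pieces $P_j(\xi)$ of depths $j=0,1,2,\dots$. Its \emph{fiber} is the continuum $Z(\xi)=\bigcap_j\overline{P_j(\xi)}$. The nest $F\xi$ is defined by $P_j(F\xi)=F(P_{j+1}(\xi))$. If $Z(\xi)$ is not a point, then neither is $Z(F\xi)$.

We use the theorem of Qiu and Yin \cite[\S5]{QY09}, also proved by Kozlovski and van Strien \cite{KvS09}: \emph{every component of the filled Julia set of a polynomial is either a point or eventually periodic}.

\begin{prop}\label{prop:fiber}
If $Z(\xi)$ is not a point, then $\xi$ is eventually periodic. If moreover $\xi$ is periodic, there are $a,q\geq1$ with the following property. Put $Y_i=P_{a+iq}(\xi)$. Then $g=F^q:Y_1\to Y_0$ is polynomial-like, $g^{-i}(Y_0)=Y_i$, and $Z(\xi)$ is the filled Julia set of $g$.
\end{prop}

\begin{proof}
We claim that for some $b\geq1$ none of the pieces $P_b(F^i\xi)$, $i\geq0$, is touching. Suppose not. Given $b$, take the least $i$ for which $P_b(F^i\xi)$ is touching. The pieces $F^s(P_{b+i}(\xi))$, $0\le s\le i$, are pairwise disjoint, since otherwise $P_b(F^i\xi)=P_b(F^{i'}\xi)$ for some $i'<i$. So $F^i$ has degree at most $L$ on $P_{b+i}(\xi)$, where $L$ is the product of the local degrees at the critical points of $F$. Put $j=b+i$. By Lemma \ref{lem:touch}, the map $F^j:P_j(\xi)\to P_0$ has degree at most $L\deg F$.

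If $P_2(F^s\xi)$ were touching for all $s\geq j$, each of these pieces would lie in one of the sets $\phi_1(T),\phi_2(T),\dots$, and $Z(F^j\xi)$ would be a point. So there is a least $j'\geq j$ with $P_2(F^{j'}\xi)\Subset P_0$. As $F$ is injective on touching pieces of depth two, $F^{j'}:P_{j'}(\xi)\to P_0$ has degree at most $L(\deg F)^2$. It sends $P_{j'+2}(\xi)$ into a compact subset of $P_0$ which does not depend on $b$. Letting $b\to\infty$, the Shrinking Lemma shows that $Z(\xi)$ is a point. This contradiction proves the claim.

Consider all pieces $P\Subset P_0$ of depth $b$. Choose a smooth Jordan domain $Y\Subset P_0$ containing their closures and all critical values of $F^b$ in $P_0$. The sets $P\cap F^{-b}(Y)$ are Jordan domains with disjoint closures in $Y$, and $F^b$ maps each of them properly onto $Y$. Call this restriction $\Phi$. By the claim, $Z(\xi)$ lies in the set $K$ of points that never leave the domain of $\Phi$.

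The map $\Phi$ is a generalized polynomial-like map. By the straightening theorem (\cite{DH85}; see \cite[\S7]{LM93} for several disks) it is conjugate near $K$ to a polynomial near its filled Julia set. So the component of $K$ containing $Z(\xi)$ is eventually periodic. Each component of $K$ lies in the pieces of exactly one nest, hence $\xi$ is eventually periodic.

If $\xi$ is periodic, take a multiple $q\geq b$ of its period. Then $P_{j+q}(\xi)\Subset P_j(\xi)$ for all $j$. Take $a$ so large that all critical points of $F^q$ in $P_a(\xi)$ lie in $Z(\xi)$. The maps $F^q:Y_{i+1}\to Y_i$ then have the same degree, and the last assertions follow.
\end{proof}

In this situation write $Z=Z(\xi)$. The maps $g^i:Y_i\setminus Z\to Y_0\setminus Z$ are coverings, and the area of $Y_i\setminus Z$ tends to zero. Covering by finitely many small disks and applying Koebe's theorem, we obtain:
\begin{itemize}
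\item[$(*)$] If $\psi$ is a continuous map from a compact convex planar set to $Y_0\setminus Z$, then the diameters of its lifts under $g^i$ tend to zero uniformly as $i\to\infty$.
\end{itemize}
This applies to paths. By Carath\'eodory's theorem it also applies to simply connected domains with locally connected boundary and closure in $Y_0\setminus Z$. In particular it applies to each piece $P\subset Y_1$ of depth $a+2q$ other than $Y_2$.

\section{Proofs of the theorems and their applications}\label{sec:proofs}

\subsection{The Jordan curve}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that the diameters of the sectors of depth $j$ in $U$ tend to zero uniformly. By K\"onig's lemma it suffices to treat a decreasing sequence of such sectors. By Lemma \ref{lem:pieces} it has the form $U\cap P_j(\xi)$ for a nest $\xi$. There is nothing to prove if $Z(\xi)$ is a point. Otherwise we may apply an iterate of $F$ and assume that $\xi$ is periodic. We use the notation of Proposition \ref{prop:fiber}.

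Put $\Sigma_i=U\cap Y_i$. By Lemma \ref{lem:pieces} these are sectors, so $g:\Sigma_1\to\Sigma_0$ has a conformal inverse $\chi$, and $\chi(\Sigma_i)=\Sigma_{i+1}$. Put $A=\Sigma_1\setminus\Sigma_2$. Since $\bigcap\Sigma_i=\emptyset$, we have
\[
\Sigma_{i+1}=\bigcup_{j\geq i}\chi^j(A).
\]
The part of $A$ in $F^{-(a+2q)}(D_U)$ lies in a Jordan subdomain of $\Sigma_1$ which is relatively compact in $U$. The rest of $A$ is covered by the closures of the sectors of depth $a+2q$ in $\Sigma_1$ other than $\Sigma_2$. By Lemma \ref{lem:pieces}, these sectors lie in pieces other than $Y_2$.

Fix $z\in A$. Join it by paths in $\Sigma_1$ to each of these finitely many domains and to $\chi(z)$. Then $(*)$ shows that $\diam\chi^j(A)\to0$ and that the distance from $\chi^j(z)$ to $\chi^{j+1}(z)$ tends to zero. So the limit set of the sequence $\chi^j(z)$ is connected and consists of fixed points of $g$. Hence it is a single point, and $\diam\Sigma_i\to0$.

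It follows that for each $\varepsilon>0$ the domain $U$ is a finite union of connected sets of diameter less than $\varepsilon$. For a simply connected domain, this property implies that the boundary is locally connected \cite[Ch.~VI, \S4]{Why42}. By Lemma \ref{lem:jordan}, $U$ is a Jordan domain.
\end{proof}

Since $Z\cap\overline U\subset\overline{\Sigma_i}$ for all $i$, the proof also shows:
\begin{equation}\label{eq:onepoint}
\text{the fiber of a periodic nest meets $\overline U$ in at most one point.}
\end{equation}

\subsection{A lemma on polynomials}

Fatou components may be attached to a small Julia set at preperiodic points, and critical orbits may accumulate at these points. The next lemma deals with this. A \emph{pullback} of a domain is a component of one of its iterated preimages, the domain itself included. A domain is \emph{nice} if the forward orbit of its boundary avoids it. Two pullbacks of a nice domain are nested or disjoint. Our construction of a nice domain follows an idea of Rivera-Letelier \cite{RL07}.

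\begin{lem}\label{lem:stable}
Let $p$ be a polynomial with connected Julia set, all of whose cycles in $\C$ are repelling. Let $\beta\in J(p)$ be periodic or preperiodic. For each $\varepsilon>0$, the point $\beta$ has a neighborhood all of whose pullbacks have diameter less than $\varepsilon$.
\end{lem}

\begin{proof}
We may replace $\beta$ by a forward image and $p$ by an iterate. So let $\beta$ be fixed, with multiplier $\nu$. Identify a neighborhood of $\beta$ with the disk $\D_2$ of radius $2$, so that $\chi(z)=z/\nu$ is a branch of $p^{-1}$.

\emph{Step 1: a nice neighborhood.} Kiwi \cite{Kiw04} proved that periodic points of such a polynomial have trivial fibers: every other point of $J(p)$ is separated from $\beta$ by two rational external rays with a common landing point. By compactness, finitely many such pairs and an equipotential bound a neighborhood $B\Subset\D_1$ of $\beta$.

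For some $t_0$, the set $p^{t_0}(\partial B)$ lies in a closed forward invariant set $\Lambda$, consisting of the outside of an equipotential and finitely many periodic rays with their landing points. Near $\beta$, the set $\Lambda$ consists at most of $\beta$ and rays landing there. So if $\rho$ is small, $y\in\Lambda$ and $p(y)\in\D_\rho$, then $y=\chi(p(y))\in\D_\rho$. Hence a point of $\partial B$ whose orbit meets $\D_\rho$ does so within $t_0$ steps.

Fix $j\geq1$ so large that, with $r=|\nu|^{-j}$, no component of $p^{-t}(\D_r)$ with $t\le t_0$ meets both $\partial B$ and $\partial\D_1$. Then fix a small $\rho$ with $\D_\rho\subset\chi^i(B)$ for $0\le i\le j$. Put $O_k=\bigcup_{i\le k}p^{-i}(\D_\rho)$, and let $N_k$ be its component containing $\beta$. We claim that $N_k\subset\D_r$ for all $k$.

This is clear for $k=0$. If it fails first at $k$, then $O_k$ contains a path in $\overline{\D}_r\setminus\chi^j(B)$ from $\partial\chi^j(B)$ to $\partial\D_r$. This path and its first $j$ images avoid $\D_\rho$. So its $j$-th image $\tau$ lies in $O_{k-1}$, and it joins $\partial B$ to $\partial\D_1$. Let $t$ be least such that $p^t(\tau)$ meets $\D_\rho$. Then $t\le t_0$ and $p^t(\tau)\subset N_{k-1}\subset\D_r$. This contradicts the choice of $j$.

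Let $N\subset\D_r$ be the simply connected domain obtained by filling the holes of $\bigcup N_k$. Each continuum $p^i(\partial N)$ avoids $\bigcup O_k$. It cannot lie in a hole, since by the maximum principle that hole would contain $p^i(\beta)=\beta$. Thus $N$ is nice.

\emph{Step 2: bounded degree.} Passing to an iterate, assume that $\chi(N)\Subset N$. The domains $A_i=\chi^{i+1}(N)$ are nice, and $p^s(\partial A_0)$ avoids $\overline{A_0}$ for $s\geq1$. Let $R$ be the first return map to $A_0$. The components of its domain, which we call return domains, are therefore compactly contained in $A_0$. The first entry maps to the $A_i$, and $R$ itself, have degree at most a fixed $L$ on each component, because the intermediate pullbacks are disjoint. Each critical value of $R$ is the first point in $A_0$ of the orbit of a critical value of $p$, so there are finitely many. Let $E\Subset A_0$ be the union of $A_1$ and of the return domains containing a critical value of $R$.

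Let $Y$ be a pullback of $A_{i+1}$. Apply the first entry map to $A_i$ (the identity if $Y\subset A_i$), and then the conformal map $p^i:A_i\to A_0$. This sends $Y$ to a pullback $Y'\subset A_0$ of $A_1$. Let $s\geq0$ be least with $R^s(Y')\subset E$. Pull $A_0$ back by $R^s$ along the orbit of $Y'$. The first step has degree at most $L$. The later steps are univalent, since they pull back subdomains of return domains without critical values.

Thus some $p^e$ with $e\geq i$ maps a pullback of $A_0$ containing $Y$ onto $A_0$ with degree at most $L^2$, and sends $Y$ into $E$. By the Shrinking Lemma, $\diam Y<\varepsilon$ if $i$ is large.
\end{proof}

\subsection{The carpet}

\begin{proof}[Proof of Theorem \ref{thm:A} in case \textup{(i)}]
Since $J(f)$ is connected, $V$ is simply connected and Theorem \ref{thm:B} applies. All cycles of $f$ outside $U$ are repelling. We claim that the diameters of \emph{all} sectors of depth $k$ tend to zero uniformly as $k\to\infty$.

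Suppose that sectors $S^i$ of depths $k_i\to\infty$ have diameter at least $\varepsilon$. After passing to a subsequence, there is a nest $\xi$ each of whose pieces contains $S^i$ for all large $i$. Its fiber $Z$ is not a point. Applying an iterate of $F$ and decreasing $\varepsilon$, we may assume that $\xi$ is periodic. We use the notation of Proposition \ref{prop:fiber}.

Let $j_i$ be the largest integer with $S^i\subset Y_{j_i+1}$ and $a+(j_i+1)q\le k_i$. Then $j_i\to\infty$. The sector $g^{j_i}(S^i)\subset Y_1$ either lies in a piece of depth $a+2q$ other than $Y_2$, or has depth less than $a+2q$. By $(*)$ the first alternative occurs only finitely often. So we may assume that $g^{j_i}(S^i)$ is one fixed sector $S$, of depth $k$.

A Riemann map of $S$ extends to a continuous map $\psi:\overline\D\to\overline S\subset Y_0$. The map $F^k\circ\psi$ is a Riemann map of $S_0$. Since $U$ is a Jordan domain and $\Gamma$ is an arc, it is at most two-to-one on $\overline\D$. By \eqref{eq:onepoint}, the set $Z(F^k\xi)\cap\overline U$ is empty or is a fixed point of $F^q$. So $\psi^{-1}(Z)$ has at most two points, and their images are periodic or preperiodic under $g$.

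By \cite{DH85}, $g$ is conjugate near $Z$ to a polynomial satisfying the hypotheses of Lemma \ref{lem:stable}. Hence each point of $\psi^{-1}(Z)$ has a convex neighborhood in $\overline\D$ on which all lifts of $\psi$ under iterates of $g$ have diameter less than $\varepsilon/3$. Cover the rest of $\overline\D$ by finitely many compact convex sets disjoint from $\psi^{-1}(Z)$, and apply $(*)$ to them. Since $S^i$ is connected, we get $\limsup\diam S^i\le2\varepsilon/3$. This contradiction proves the claim.

Now let $\Omega\neq U$ be a Fatou component, and let $k$ be least with $F^k(\Omega)=U$. The components $\Omega,\dots,F^{k-1}(\Omega)$ are distinct, so $\deg(F^k|_\Omega)$ is bounded by a constant $L$. The connected set $\partial\Omega$ is covered by the closures of at most $L$ sectors of depth $k$, and $\Omega$ is disjoint from $U$. Hence $\diam\Omega\to0$ as $k\to\infty$. Each value of $k$ occurs for only finitely many $\Omega$. Also, $\partial\Omega$ is locally connected, being a subcontinuum of the finite graph $F^{-k}(\partial U)$.

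A continuum in $\EC$ is locally connected if its complementary components have locally connected boundaries and only finitely many of them exceed any given diameter \cite[Ch.~VI, \S4]{Why42}. So $J(f)$ is locally connected, and Lemma \ref{lem:carpet} completes the proof.
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Corollary \ref{cor:family}]
We have $d=d_0+d_\infty\geq5r$. If $0\in U$, then $U$ is completely invariant. It then contains $\infty$, $0$ and all the $b_i$, which account for at least $2d-2-r\geq d$ critical points counted with multiplicity. By the Riemann--Hurwitz formula this is impossible, as $U$ is simply connected. So $0$ lies in a Fatou component $V\neq U$. Now $m=d_\infty$, $\deg(f|_V)=d_0$ and $n\geq\min_{1\le i\le r} d_i-d_\infty$. Hence $n\geq2$, and $n\geq3$ if $m=2$. Theorems \ref{thm:A} and \ref{thm:B} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:McM}]
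As in \cite{Yan18}, the map $\theta(z)=-z^{m+n}/\mu$ semiconjugates $z^m+\mu/z^n$ to $f(z)=\lambda(z-1)^{m+n}/z^n$ for a suitable $\lambda$. Let $U$ and $V$ be the Fatou components of $f$ containing $\infty$ and $0$. The immediate basin in question is $\theta^{-1}(U)$, so $U\neq V$.

Let $D$ be a Jordan domain with $\overline D\subset U$ whose boundary avoids the postcritical set. Since $f^{-1}(0)$ is a single point, $f^{-1}(\EC\setminus D)$ is connected. So all components of $f^{-1}(D)$ are Jordan domains. Starting from a small disk around $\infty$ and pulling back, we see that $U$ and $V$ are increasing unions of Jordan domains. Hence they are simply connected.

The only component $W$ has degree $m+n=\deg f$, so the numbers in \eqref{eq:mn} are the exponents $m$ and $n$. By Theorem \ref{thm:B}, $U$ is a Jordan domain. As $0\notin\overline U$, so is $\theta^{-1}(U)$.
\end{proof}

\end{document}
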